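\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\Sc}{\mathcal R}
\newcommand{\La}{\mathcal L}

\begin{document}

\begin{center}
{\Large\bf Hawking-Page transitions for topological de Sitter spaces and the
Schwarzschild-de Sitter black hole beyond the symmetric ansatz}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We decide which de Sitter geometries can take part in a Hawking-Page transition
when the off-shell free energy is varied over all time-symmetric solutions of the
constraints in a cavity, with no spatial symmetry imposed. The results hold in every
dimension $D\ge4$ and follow from an exact formula for the second variation.
No topological de Sitter space (TdS) is a stable phase, and each has infinitely many
negative modes when the wall is near the singularity. The Schwarzschild-de Sitter
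black hole (SdS) is stable if and only if its heat capacity is positive and the
cavity is smaller than the Nariai radius. Thermal de Sitter space is stable if and
only if the cavity radius obeys $R^2\le\ell^2(D-3)/(D-2)$. A Hawking-Page transition
between stable phases therefore occurs exactly for spherical cavities below the
Nariai radius, and we give its temperature in parametric form. The same formula
proves the gravitational mode stability of SdS in all dimensions.
\end{abstract}

\section{Introduction}

In the Hawking-Page transition \cite{HP}, two local minima of the free energy
exchange dominance. Cosmological horizons also have a temperature and an entropy
\cite{GH}, so one may look for such a transition when $\Lambda>0$. Myung \cite{Myung}
did this in five dimensions, using an off-shell free energy $E-TS$ that depends on
the horizon radius alone. He found a Hawking-Page transition for the topological de
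Sitter space \cite{CMZ} with hyperbolic horizon and none for flat or spherical
horizons. For SdS he proposed a different transition, at the Nariai point and at $T=0$.

Later work defined the ensemble by a wall, following York \cite{York}. The
four-dimensional phase diagram was obtained in this way by Draper and Farkas
\cite{DF}, Banihashemi and Jacobson \cite{BJ}, and Lemos and Zaslavskii \cite{LZ}.
The cosmological horizon then has negative heat capacity, while the large black hole
is found to be stable in cavities on either side of the Nariai radius. These studies
keep only spherical configurations.

There are signs that this restriction matters. Andrade, Kelly, Marolf and Santos
\cite{AKMS} found growing modes numerically, inside large Dirichlet walls in de Sitter
space and outside spherical walls. They also discussed the outward drift of a black
hole in de Sitter space and its repulsion from the wall. Growing test fields on TdS
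were reported in \cite{DWS}. For the empty cavity, Mondal and Yau \cite{MY2} proved that
de Sitter space minimizes the Brown-York energy among mean-convex spin fillings if
$R/\ell\le1/\sqrt{200(D-1)}$, and left the optimal radius open. Gong and Wei solved the
related local problem in which the mean curvature of the wall is bounded pointwise
(see the account in \cite{MY1}).

In this work we compute the second variation of the free energy for arbitrary
deformations, with or without a horizon. This classifies the stable phases in the
TdS and SdS families for all $D\ge4$. It removes both the hyperbolic transition of
\cite{Myung} and the stable black holes found in \cite{LZ} beyond the Nariai radius.
It also yields an analytic proof of the mode stability of SdS in all dimensions. To our
knowledge, that had been proved only for $D\le6$ \cite{IK} and checked numerically up
to $D=11$ \cite{KZ}.

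We borrow three tools. The first is to weight the constraint by the static lapse, as in
\cite{BM,HW}. The second is Bartnik's quasi-spherical gauge \cite{Bartnik}, whose linear
form is applied to round caps in \cite{MY1}, following Gong and Wei. The third is to add
a total derivative to a quadratic form, as in the $S$-deformation of Ishibashi and Kodama
\cite{IK}. The main new step is the explicit identity (\ref{master}).

Section 2 reviews the symmetric thermodynamics, and section 3 derives the second
variation. We apply it to TdS in section 4 and to SdS in section 5. Section 6 locates the
Hawking-Page transition, section 7 treats mode stability, and section 8 summarizes
the results and their limits.

\section{Horizons in a cavity}

Let $D=n+2$ with $n\ge2$, and set $\ell=1$, so that $2\Lambda=n(n+1)$. The solutions are
\begin{equation}\label{metric}
ds^2=-h\,dt^2+\frac{dr^2}{h}+r^2\gamma,\qquad h=k-M-r^2,\qquad M=\frac{m}{r^{n-1}} .
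\end{equation}
Here $\gamma$ has constant curvature $k=0,\pm1$ on a closed connected $n$-manifold
$\Sigma_k$ of volume $\Omega$, and $\Sigma_1=S^n$. A horizon at $r_+$ has $m=\mu(r_+)$,
where $\mu(r)=r^{n-1}(k-r^2)$.

For $m<0$ and $k=1,0,-1$ we have the spaces STdS, FTdS and HTdS of \cite{Myung}, where the
sign of $m$ is opposite to ours. For $k=1$ and $0<m<\mu(r_0)$ we have SdS, with event and
cosmological horizons $r_E<r_0<r_C<1$. The Nariai radius is
\begin{equation}
r_0=\sqrt{\frac{n-1}{n+1}} .
\end{equation}
We shall use the functions
\begin{equation}
\begin{gathered}
x=rh'=(n-1)M-2r^2,\qquad z=x+2(n-1)h,\\
a=x+(n-1)h=(n-1)k-(n+1)r^2 .
\end{gathered}
\end{equation}
They satisfy $r^{n-1}h=\mu-m$, $r\mu'=r^{n-1}a$ and
\begin{equation}\label{dx}
rx'=-(n-1)^2M-4r^2=(3-n)x-2(n-1)(k-h).
\end{equation}
A subscript $+$ denotes the value at the horizon.

We place a wall at $r=R$ with $h(R)>0$. The system lies either inside it ($s=1$) or between
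it and the cosmological horizon ($s=-1$). The inside is thermal de Sitter space if $m=0$,
and the black hole region $r_E\le r\le R$ (ESdS) if $m>0$. The outside region of SdS is
called CSdS. The Brown-York energy, entropy, wall temperature and surface pressure are
\begin{equation}\label{thermo}
\begin{gathered}
E=-\frac{sn\Omega R^{n-1}\sqrt{h(R)}}{8\pi G},\qquad S=\frac{\Omega r_+^n}{4G},\\
T=\frac{|x_+|}{4\pi r_+\sqrt{h(R)}},\qquad P=\frac{s\,z(R)}{16\pi GR\sqrt{h(R)}} .
\end{gathered}
\end{equation}
No reference term is subtracted from $E$ or $P$.

The heat capacity $C$ at fixed $R$ has the sign of
\begin{equation}\label{Gamma}
\frac{d\ln T}{d\ln r_+}=\frac{\Gamma}{2x_+R^{n-1}h(R)},\qquad
\Gamma=r_+^{n-1}x_+^2-2B_+R^{n-1}h(R),
\end{equation}
where $B=(n-1)k+(n+1)r^2$. For $k\le0$ we have $0<R^{n-1}h(R)<r_+^{n-1}(r_+^2-k)$ and
\[
x_+^2-2B_+(r_+^2-k)=(n^2-1)(r_+^4+k^2)-2(n^2-3)kr_+^2>0 ,
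\]
so $\Gamma>0$. For $k=1$ we write $\Gamma/B_+=\Xi(r_+)-2\mu(R)$, with
\begin{equation}\label{Xi}
\Xi=\frac{r^{n-1}a^2}{B}+2\mu,\qquad r\Xi'=\frac{(n^2-1)(1+r^2)r^{n-1}a^2}{B^2}.
\end{equation}
Thus $\Xi$ is strictly increasing, and $\Xi(r_C)>\Xi(r_0)=2\mu(r_0)\ge2\mu(R)$. Since $x_+<0$
at $r_C$, every cosmological horizon has $C<0$. For black holes $C$ changes sign at
most once, from negative to positive, as $r_E$ grows.

\section{Off-shell free energy without symmetry}

We call a Riemannian metric $g$ on the spatial region \emph{admissible} if its scalar
curvature is $\Sc=2\Lambda$, it induces $R^2\gamma$ on the wall, and the other boundary
(the horizon, if there is one) is minimal. These are the time-symmetric solutions of the
constraints. Their off-shell free energy is
\begin{equation}\label{F}
F^{\rm off}[g]=E-TS=-\frac1{8\pi G}\oint_{\rm wall}H_{\rm out}-\frac{TA}{4G},
\end{equation}
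where $H_{\rm out}$ is the outward mean curvature and $A$ is the horizon area.

A solution (\ref{metric}) is called \emph{stable} if the second variation of (\ref{F}) is
positive for every admissible perturbation that is not pure gauge. A perturbation that makes
it negative is a \emph{negative mode}. A homogeneous admissible perturbation only changes
$r_+$, and its second variation has the sign of $C$. Our task is the inhomogeneous ones.

It suffices to impose the admissibility conditions to first order, by an argument in the
style of \cite{FM}. Consider the linearization of $g\mapsto(\Sc,H|_{\rm horizon})$ at fixed wall
metric. It is Fredholm on conformal variations that vanish at the wall. An element of its
cokernel is therefore determined by a smooth function $\psi$ that vanishes at the wall.
General variations give $\nabla^2\psi=\psi\,({\rm Ric}-(n+1)g)$. The wall is not totally
geodesic, so the tangential part of this equation forces $d\psi=0$ there. Integration along
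geodesics gives $\psi=0$. The linearization is thus onto, and by the implicit function
theorem every linearized solution is tangent to a family of admissible metrics.

Let $V=\sqrt h$ and $\kappa=|x_+|/2r_+$ be the background lapse and surface gravity. Define
\begin{equation}\label{I}
I[g]=16\pi G\,V(R)\,F^{\rm off}[g]-\int V(\Sc-2\Lambda)\,dv_g .
\end{equation}
The level sets of $r$ have unit normal $\nu$ towards increasing $r$, second fundamental form
$K$, mean curvature $H$ and scalar curvature $\Sc_\Sigma$. The identity
$\Sc=\Sc_\Sigma+H^2-|K|^2-2\,{\rm div}(H\nu-\nabla_\nu\nu)$ gives
\begin{equation}\label{I2}
I=-\int\Big[V(\Sc_\Sigma-2\Lambda+H^2-|K|^2)+2H\nu(V)\Big]dv_g-2\kappa A .
\end{equation}
This functional is stationary under all variations that fix the wall metric. The bulk
variation vanishes by the static Einstein equations, and the horizon term produced by
$2H\nu(V)$ cancels $-2\kappa\,\delta A$.

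Hence the coefficient $Q$ of $\tau^2$ in $I[g_\tau]$ depends only on
$\delta g=\partial_\tau g|_{\tau=0}$. For admissible $\delta g$ it is a positive multiple of the
second variation of $F^{\rm off}$. It is also gauge invariant, because a diffeomorphism changes
$V$ in (\ref{I}) at order $\tau$, while $\Sc-2\Lambda=O(\tau^2)$.

Take a scalar harmonic with $-\Delta_\gamma Y=\lambda Y$, $\lambda>0$ and $\int Y^2=1$. In the
quasi-spherical gauge the perturbed metric is
\begin{equation}\label{QS}
g=u^2dr^2+r^2\gamma_{AB}(d\vartheta^A+\beta^Adr)(d\vartheta^B+\beta^Bdr),\qquad
u=\frac{1+\varepsilon Y}{\sqrt h},\quad \beta=-\frac{\sigma}{\lambda}\nabla Y ,
\end{equation}
with small functions $\varepsilon(r)$ and $\sigma(r)$. Then $H=(n/r-\sigma Y)/u$, whose
perturbation is $H_1Y$ with $H_1=-\sqrt h\,(n\varepsilon/r+\sigma)$. We introduce the variables
\begin{equation}
y=-\frac{r^{n+1}H_1}{n},\qquad w=\frac{r^n\sqrt h\,\varepsilon}{n},
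\end{equation}
and the coefficients
\begin{equation}
\begin{gathered}
c=(n-1)\Big(1-\frac{nk}{\lambda}\Big),\qquad b=x+2ch,\\
Z=\lambda-nh+\frac{nx}2=\lambda-nk+\frac{n(n+1)}2M .
\end{gathered}
\end{equation}
Linearizing $\Sc=\Sc_\Sigma-2\nu(H)-H^2-|K|^2-2\Delta_\Sigma u/u$ gives
$\sqrt h\,(r^{n+1}H_1)'=Zr^{n-1}\varepsilon$. The constraint is therefore
\begin{equation}\label{con}
rhy'+Zw=0 .
\end{equation}

For (\ref{QS}), the integrand in (\ref{I2}) per unit $dr\,dv_\gamma$ is exactly
\[
r^n\Big[(1+\varepsilon Y)\frac{na}{r^2}+\frac1{1+\varepsilon Y}
\Big(\frac{na}{r^2}-\frac{z\sigma Y}{r}+h\big(\sigma^2Y^2-|\nabla\beta|^2\big)\Big)\Big].
\]
By the Bochner formula, its quadratic part integrates over $\Sigma_k$ to
$r^n[na\varepsilon^2/r^2+z\varepsilon\sigma/r+(n-1)kh\sigma^2/\lambda]$. This equals $-n^2\La$, where
\begin{equation}\label{L}
\La=\frac1{r^{n+2}}\Big[ncw^2-\frac{b\,wy}{h}-\frac{(n-1)k}{\lambda}y^2\Big].
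\end{equation}

Next consider the horizon. Suppose that $Z_+\ne0$ and that $\varepsilon$ and $y$ are smooth in the
proper distance, and extend (\ref{QS}) slightly beyond $r_+$. The surface displaced from $r_+$
by a proper distance $\zeta Y$ along $\nu$ has area
$\Omega r_+^n+r_+^n(H_1\zeta+Z_+\zeta^2/2r_+^2)$ to second order. It is minimal for
$\zeta=-r_+^2H_1/Z_+$, so the horizon area changes by $-r_+^{n+2}H_1^2/2Z_+$. The layer between
this surface and $r_+$ contributes to (\ref{I}) only at third order, since $V$ vanishes at
$r_+$. We obtain
\begin{equation}\label{Q}
\frac{Q}{n^2}=\int\La\,dr+\frac{|x_+|\,y_+^2}{2Z_+r_+^{n+1}} ,
\end{equation}
where the integral runs over the region towards increasing $r$. The last term is absent
when there is no horizon.

For any function $v(r)$, the constraint (\ref{con}) implies
\begin{equation}\label{v}
\begin{split}
\La-\Big(\frac{vy^2}{2r^{n+1}}\Big)'=\frac1{r^{n+2}}\Big[&ncw^2-\frac{b-vZ}{h}\,wy\\
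&+\frac12\Big((n+1)v-rv'-\frac{2(n-1)k}{\lambda}\Big)y^2\Big].
\end{split}
\end{equation}
We choose
\begin{equation}
v=\frac bJ,\qquad J=Z+nch=e+\frac{nb}{2},\qquad e=\lambda-nh .
\end{equation}
Then $b-vZ=nchv$, and the terms containing $w$ complete to $nc(w-vy/2)^2$. To find the
remainder we use
\[
J^2rv'=e\,rb'+nxb,\qquad rb'=(3-n+2c)x-2(n-1)(k-h),
\]
together with $(n-1)k/\lambda=(n-1-c)/n$ and $b-x=2ch$. They give
\begin{align*}
&J^2\Big[(n+1)v-rv'-\frac{2(n-1)k}{\lambda}-\frac{nc}{2}v^2\Big]\\
&\qquad=nb(b-x)+e\big[(3-n+2c)(b-x)-2ch\big]\\
&\qquad=2ch\big[nb+(2-n+2c)e\big]=2nch\,U,
\end{align*}
where
\begin{equation}
U=\lambda-nk+M-nr^2 .
\end{equation}
At the horizon $v=x_+/Z_+$ and $|x_+|=sx_+$, so the total derivative cancels the last term
of (\ref{Q}). If $J\neq0$ on the support of the perturbation, we arrive at
\begin{equation}\label{master}
\boxed{\ \frac{Q}{n^2}=\frac{s\,b\,y^2}{2Jr^{n+1}}\bigg|_{r=R}
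+nc\int\Big[\Big(w-\frac{by}{2J}\Big)^2+\frac{hU}{J^2}\,y^2\Big]\frac{dr}{r^{n+2}}\ }
\end{equation}

One consequence holds for every background. Fix a function $y$ supported near the wall, with
$y(R)=1$, and determine $w$ from (\ref{con}). As $\lambda\to\infty$, the functions $Z$, $J$ and $U$ are
$\lambda+O(1)$, while $w=O(1/\lambda)$ and $b\to z$. Therefore
\begin{equation}\label{buckle}
\frac{\lambda Q}{n^2}\longrightarrow\frac{s\,z(R)}{2R^{n+1}}+n(n-1)\int\frac{hy^2}{r^{n+2}}\,dr .
\end{equation}
The integral is as small as we like if the support is thin. \emph{If $P<0$, every harmonic of
sufficiently large $\lambda$ carries a negative mode.}

\section{Topological de Sitter spaces}

Here $m<0$ and $s=-1$. In the cavity ensemble all three spaces are already unstable, because
$C<0$. That alone does not settle the transition of \cite{Myung}, where the energy is
$\mathcal E=n\Omega|m|/16\pi G$ and the large HTdS has positive heat capacity.

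By (\ref{thermo}), however,
\begin{equation}\label{calE}
\mathcal E=\frac{4\pi G\,E^2}{n\Omega R^{n-1}}+{\rm const},\qquad
\frac{d\mathcal E}{dE}=\sqrt{h(R)} .
\end{equation}
We use this relation to define $\mathcal E$ for inhomogeneous metrics, so that the wall serves as a
cutoff around the naked singularity. An inhomogeneous mode has $\delta E=0$ at first order. The
second variation of $\mathcal E-T_HS$, with $T_H=\kappa/2\pi$, is then $\sqrt{h(R)}$ times that of
(\ref{F}). The negative modes found below are thus negative modes in both ensembles. They also
raise the entropy at fixed total energy.

The function $z=2(n-1)k+(n-1)|m|/r^{n-1}-2nr^2$ decreases from $+\infty$ at $r=0$ to $x_+<0$ at
$r_C$. It has a single zero $R_P$, and $P<0$ for $R<R_P$. By (\ref{buckle}), \emph{every TdS
has infinitely many negative modes when $R<R_P$.} In particular the cutoff cannot be removed.
At the transition point of \cite{Myung} ($n=3$, $k=-1$, $r_C=1$) one has $R_P^2=(\sqrt7-1)/3$.

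A second family of negative modes does not depend on the position of the wall. We have
$Z_+=\lambda-\lambda_C$, where
\begin{equation}
\lambda_C=\frac n2\big[(n+1)r_C^2-(n-1)k\big].
\end{equation}
Let $0<\lambda<\lambda_C$, so that the horizon term in (\ref{Q}) is negative. For $k\ge0$ we take
$w=0$ and $y=1$. Then $\La\le0$, and hence $Q<0$.

For $k=-1$ we take $w=y/n$ on $[R,r_C-\delta]$ and $w=0$ on $[r_C-\delta,r_C]$, and solve
(\ref{con}) with $y(R)=1$. The jump in $w$ can be smoothed with an arbitrarily small change of
$Q$. On the first interval $\La=|a|y^2/(nhr^{n+2})$. Define
\[
\theta=\frac{2\lambda}{n|a|},\qquad f=\frac{r^{n-1}(1+r^2)}{|m|},\qquad
v=\frac{x_+}{Z_+}f=\frac{2f}{n(1-\theta_+)} ,
\]
so that $0<\theta_+<1$ and $f_+=1$. With $rf'=(1-f)|a|/h$ and
$Z=\lambda-n|a|/2-n(n+1)h/2$, equation (\ref{v}) becomes
\begin{equation}\label{htds}
\La-\Big(\frac{vy^2}{2r^{n+1}}\Big)'=\frac{|a|y^2}{nhr^{n+2}}\;\frac{f\theta-\theta_+}{1-\theta_+}.
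\end{equation}
The right side is not positive, because $f\theta$ increases with $r$:
\[
\frac{d\ln(f\theta)}{d\ln r}=n-1-\frac{4r^2}{(1+r^2)\,[n-1+(n+1)r^2]}>n-1-\frac2n\ge0 .
\]
On the second interval $y$ equals a constant $y_\delta$, and (\ref{con}) gives
$y_\delta^2=O(\delta^{\theta_+-1})$. That interval contributes $O(\delta y_\delta^2)$ to (\ref{Q}).
The boundary term of (\ref{htds}) at $r_C-\delta$ cancels the horizon term up to an error of the
same order. Thus
\begin{equation}
\frac Q{n^2}\le-\frac{v(R)}{2R^{n+1}}+O(\delta^{\theta_+}),
\end{equation}
which is negative for small $\delta$.

We conclude that \emph{for every $R$, each harmonic with $0<\lambda<\lambda_C$ carries a negative
mode of TdS.} For STdS we have $r_C>1$, so the dipole $\lambda=n$ always qualifies. For HTdS in
four dimensions, on an orientable surface of genus $\mathsf g$, the Yang-Yau bound \cite{YY} on the
first nonzero eigenvalue reads
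$\lambda_1\le2\lfloor(\mathsf g+3)/2\rfloor/(\mathsf g-1)\le4$. Here $\lambda_C=1+3r_C^2$, so there is a
negative mode for every wall and every such surface whenever $r_C>1$. This is the entire range
in which $\mathcal E-T_HS<0$, where HTdS would dominate by the criterion of \cite{Myung}.

\section{Schwarzschild-de Sitter black hole}

Now let $k=1$ and $m\ge0$. To prove stability we must treat all perturbations. Rotational and
reflection symmetry make the scalar, vector and tensor harmonics mutually orthogonal for $Q$.
We write $\rho$ for the proper radial distance and a dot for $d/d\rho$.

In the vector and tensor sectors we remove the shift by a tangential diffeomorphism that is the
identity at the wall. Then $g=d\rho^2+r^2\gamma e^{2X}$, with $X$ trace-free and $X(R)=0$. Neither
$H$ nor $A$ changes, and (\ref{I2}) gives
\begin{equation}
Q=\int Vr^n\Big[|\dot X|^2+\frac{|\nabla X^{TT}|^2+2|X^{TT}|^2}{r^2}\Big]d\rho\,dv_\gamma .
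\end{equation}
The second term is the standard second variation of the total scalar curvature of $S^n$. It
involves only the transverse traceless part, since the vector part is a diffeomorphism of the
sphere. Thus $Q>0$ unless $X=0$.

A scalar perturbation of degree $l$ has $\lambda=l(l+n-1)$. Its angular part is
$2r^2(\phi Y\gamma_{AB}+\chi Y_{AB})$, where $Y_{AB}$ is the trace-free Hessian of $Y$. For
$l\ge2$ a tangential diffeomorphism removes $\chi$ and replaces $\phi$ by
$\hat\phi=\phi+\lambda\chi/n$. A radial displacement by $-r\hat\phi/\sqrt h$ then gives the form
(\ref{QS}). Both transformations vanish at the wall. Since $\lambda-n\ge n+2$ and $r\le1$,
\begin{equation}\label{pos}
c>0,\qquad J\ge Z>0,\qquad U\ge2\qquad(l\ge2).
\end{equation}
The integral in (\ref{master}) is therefore positive unless the perturbation is pure gauge.

This gauge needs care at the end away from the wall. At a regular centre the transformed
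perturbation is bounded, with derivatives $O(1/r)$, and $y=O(r^n)$. All boundary terms there are
$O(r^{n-1})$ and vanish. At a horizon the displacement is smooth if $\hat\phi_+=0$, and then
(\ref{master}) applies as derived.

If $\hat\phi_+\neq0$ we approximate. In Gaussian coordinates based at the horizon, the constraint is
\begin{equation}\label{gauss}
\ddot\phi+(n+1)\frac{\dot r}{r}\dot\phi=\frac{(n-1)(\lambda-n)}{nr^2}\,\hat\phi,\qquad\dot\phi(0)=0 .
\end{equation}
Let $\chi_\delta$ be a logarithmic cutoff, equal to $n\hat\phi_+/\lambda$ for $\rho<\delta^2$ and to
zero for $\rho>\delta$, with $\int\rho\dot\chi_\delta^2\,d\rho=O(1/|\ln\delta|)$. The corresponding
solution $\phi_\delta$ of (\ref{gauss}) with zero initial data is $O(\delta)$ in $C^1$ on a fixed
collar. At the far end of the collar we pass to the gauge (\ref{QS}) and cut off $y$, which is
possible because $Z>0$. This gives an admissible perturbation $\delta g_\delta$ that tends smoothly
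to zero away from the horizon, and $\delta g-\delta g_\delta$ has $\hat\phi_+=0$.

If the trace-free part is exponentiated as above, $\dot\chi$ enters (\ref{I2}) only through
$V\dot\chi^2$ with $V=O(\rho)$, and $A$ depends only on $\phi(0)$. Hence
$Q(\delta g-\delta g_\delta)\to Q(\delta g)$. By Fatou's lemma, $Q/n^2$ is at least the right side of
(\ref{master}) for every admissible perturbation with $l\ge2$. This is all we need.

For $l=1$ we have $Y_{AB}=0$, and a tangential diffeomorphism removes $\phi$ everywhere. Now $c=0$
and $J=Z=n(n+1)M/2$. For $m>0$, equation (\ref{master}) reduces to
\begin{equation}\label{dipole}
Q=\frac{s\,n\,h'(R)}{(n+1)\,mR}\;y(R)^2 .
\end{equation}
The value $y(R)$ is free, and the perturbation is pure gauge if it vanishes. This mode displaces
the wall relative to the black hole. In thermal de Sitter space $Z=0$, regularity forces $y=0$,
and the dipole is pure gauge. We can now treat the three regions.

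\paragraph{Thermal de Sitter space.}
Here $z=2(n-1)-2nr^2$. If $R^2>(n-1)/n$, then $P<0$ and there are infinitely many negative
modes. If $R^2\le(n-1)/n$, then $z\ge0$ throughout the cavity. In that case we use (\ref{v}) with
$v=z/J_0$ and $J_0=\lambda+nz/2$, which makes the wall term non-negative. Put $y=J_0\hat y$. Using
$J_0=Z+n^2h$ and $(n+1)z-rz'=2(n-1)(1+nh)$, the bracket in (\ref{v}) becomes $n$ times
\[
cw^2-\big[(c+1)z-2(n-1)\big]w\hat y+\Big[(n-1)(\lambda h-z)+\frac{c+2}{4}z^2\Big]\hat y^2 .
\]
The determinant of this quadratic form is
\[
(n-1)^2(\lambda-n)(1-r^2)-n^2r^4\ \ge\ (n-1)^2\Big(\frac{n+2}{n}-1\Big)>0
\]
for $l\ge2$. Hence \emph{thermal de Sitter space is stable if and only if $R^2\le(n-1)/n$.}

Above this radius there are metrics arbitrarily close to the round cap that have the same scalar
curvature and boundary metric, positive mean curvature, and larger total mean curvature. The
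inequality of Mondal and Yau \cite{MY2} therefore cannot extend beyond $R^2=(n-1)/n$. For
three-dimensional caps this is geodesic radius $\pi/4$.

\paragraph{Cosmological side.}
Let $m>0$ and $P\ge0$, so that $z(R)\le0$. Then $b(R)=z(R)-2n(n-1)h(R)/\lambda<0$ for all $l\ge1$, and
the wall term in (\ref{master}) is positive. With (\ref{buckle}), this shows that \emph{CSdS has an
inhomogeneous negative mode if and only if $P<0$.} Its homogeneous negative mode is always present
in the ensemble (\ref{F}).

\paragraph{Black hole side.}
If $h'(R)>0$, then $b(R)>0$ for all $l\ge1$, and every inhomogeneous mode is positive. If $h'(R)<0$,
the dipole (\ref{dipole}) is negative. For $R\ge r_0$ we have $a(R)\le0$, and so
$x(R)=a(R)-(n-1)h(R)<0$. Every black hole in such a cavity is unstable, whatever its heat capacity.

For $R<r_0$ we show that $C>0$ implies $h'(R)>0$. Suppose that $h'(R)\le0$. Then
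$r_E<\bar r\le R$, where $\bar r$ is the zero of $h'$, given by $2\bar r^{\,n+1}=(n-1)m$. Put
$t=\bar r/r_E>1$, which gives $B_+=2r_E^2(t^{n+1}+n)$. The function $r^{n-1}h$ increases up to $r_0$,
so (\ref{Gamma}) implies
\begin{equation}\label{Gbound}
r_E^{1-n}\,\Gamma\le x_+^2-4r_E^2\,h(\bar r)\,(t^{2n}+nt^{n-1}).
\end{equation}
By (\ref{dx}), $x_+^2=2\int_{r_E}^{\bar r}[(n-1)^2M+4r^2]\,h'\,dr$. The bracket is convex in $r$, so it
is largest at an endpoint. Hence
\[
x_+^2\le4r_E^2\,h(\bar r)\max\big\{(n-1)t^{n+1}+2,\ (n+1)t^2\big\}.
\]
Both entries are smaller than $t^{2n}+nt^{n-1}$. For the second, the arithmetic-geometric mean
inequality gives $t^{2n}+nt^{n-1}>(n+1)t^n$. For the first, the difference is $t^{n-1}j(t)$ with
\[
j=t^{n+1}+n-(n-1)t^2-2t^{1-n},\qquad j(1)=0 .
\]
The same inequality gives $(n+1)t^{n+1}+(n-1)t^{1-n}\ge2nt^2$, so that $tj'>2t^2>0$. Thus
(\ref{Gbound}) yields $\Gamma<0$, which means $C<0$.

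We have shown that \emph{the SdS black hole is stable if and only if $R<r_0$ and $0<C<\infty$.}

\section{Hawking-Page phase transition}

A Hawking-Page transition requires two stable phases with the same wall. For $k\le0$ the family
(\ref{metric}) contains none. For $k=1$ and $R\ge r_0$ it contains at most thermal de Sitter space.
At $R=r_0$ there is also the Nariai product solution \cite{LZ}. Its length can be changed at fixed
$E$ and $S$, so it is at best marginal.

It remains to consider $R<r_0$, where $0<r_E<R$. Let $V_0=\sqrt{1-R^2}$ and $V_R=\sqrt{h(R)}$. The
energy of the black hole above thermal de Sitter space is
$\Delta E=n\Omega R^{n-1}(V_0-V_R)/8\pi G$. The ratio $\Delta E/S$ diverges as $r_E\to0$, and its slope
tends to $+\infty$ as $r_E\to R$. It therefore has an interior minimum $T_1$, at some radius $r_E=r_1$.
For $T<T_1$, every black hole has a larger free energy than thermal de Sitter space.

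At any critical point of $\Delta E/S$ we have $\Delta E=TS$, with $T$ given by (\ref{thermo}). This
condition and the definition of $h$ read
\[
2nR^{n-1}V_R(V_0-V_R)=r_1^{n-1}x_+,\qquad R^{n-1}(V_0^2-V_R^2)=r_1^{n-1}(1-r_1^2).
\]
Their ratio gives $V_R/V_0=x_+/[n+1-(n-1)r_1^2]$. Substituting back, we find the transition line
\begin{equation}\label{line}
\begin{gathered}
R^{n-1}(1-R^2)=\frac{r_1^{n-1}\,[n+1-(n-1)r_1^2]^2}{4n(1+r_1^2)},\\
T_1=\frac{n+1-(n-1)r_1^2}{4\pi r_1\sqrt{1-R^2}} .
\end{gathered}
\end{equation}
The right side of the first equation has logarithmic derivative
\[
n-1-\frac{4(n-1)r_1^2}{n+1-(n-1)r_1^2}-\frac{2r_1^2}{1+r_1^2},
\]
which decreases with $r_1$ and vanishes at $r_0$. That side thus increases from $0$ to $\mu(r_0)$ on
$(0,r_0)$, and $r_1$ is unique. For $n=2$ and small $R$, (\ref{line}) gives
$RT_1=\frac{27}{32\pi}(1-\frac{13}{486}\Lambda R^2+\cdots)$, in agreement with \cite{LZ}.

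At $r_E=r_1$, equation (\ref{Gamma}) becomes
\[
\Gamma=r_1^{n-1}x_+^2\Big[1-\frac{B_+}{2n(1+r_1^2)}\Big]>0 .
\]
By (\ref{Xi}), $\Gamma$ stays positive for $r_1\le r_E<R$. These black holes cover all temperatures
$T\ge T_1$, and they are stable by section 5. Since $dF/dT=-S$, their free energy is below that of
thermal de Sitter space for $T>T_1$. Thermal de Sitter space is itself stable, because
$r_0^2<(n-1)/n$.

This proves our main result. \emph{Among the solutions (\ref{metric}), a Hawking-Page transition
between stable phases occurs if and only if $k=1$ and $R<r_0$. It connects thermal de Sitter space to
the large SdS black hole, at the temperature (\ref{line}).}

As $R\to r_0$ we have $r_1\to r_0$, so the line ends at the Nariai solution. Restoring $\ell$, the
endpoint is
\begin{equation}
R=\ell\sqrt{\frac{D-3}{D-1}},\qquad T_1=\frac{D-2}{\pi\ell\sqrt{2(D-3)}} .
\end{equation}
In five dimensions this is $R=\ell/\sqrt2$ and $T_1=3/2\pi\ell$. The Nariai point, which was singled out
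in \cite{Myung} because $\kappa\to0$ there, is thus the endpoint of a first-order line, reached at
finite wall temperature.

\section{Master equation and mode stability}

The identity (\ref{master}) also applies to the dynamics of SdS without a wall. Kodama and Ishibashi
\cite{KI} reduced the scalar-type gravitational perturbations with $l\ge2$ to
\begin{equation}
-\frac{d^2\Phi}{dr_*^2}+V_S\Phi=\omega^2\Phi,\qquad dr_*=\frac{dr}{h},\qquad V_S=\frac{hW}{16r^2Z^2}.
\end{equation}
With $L=\lambda-n$, their polynomial is
\begin{align*}
W={}&-\big[n^3(n+2)(n+1)^2M^2-12n^2(n+1)(n-2)LM+4(n-2)(n-4)L^2\big]r^2\\
&+n^4(n+1)^2M^3+n(n+1)\big[4(2n^2-3n+4)L+n(n-2)(n-4)(n+1)\big]M^2\\
&-12n\big[(n-4)L+n(n+1)(n-2)\big]LM+16L^3+4n(n+2)L^2 .
\end{align*}
In high dimensions $V_S$ need not be positive, which has been the obstacle to a proof.

Let $\Phi$ have compact support in $(r_E,r_C)$. We substitute $y=Zr^{n/2}\Phi/\sqrt h$ and $w=-rhy'/Z$
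in (\ref{L}) and integrate by parts. This gives
$\int\La\,dr=nc\int[(d\Phi/dr_*)^2+\tilde V\Phi^2]\,dr_*$, where, with $p=n/2+rZ'/Z$,
\begin{align*}
\frac{r^2\tilde V}{h}={}&h(p^2+p-rp')-2xp+\frac{rx'-x}{2}+\frac{rZ'+(n+1)Z}{n}\\
&+\frac1h\Big\{\frac{x^2}4-\frac{xZ}{n}-\frac{Zrx'-xrZ'-(n+1)xZ}{2nc}-\frac{Z^2}{nL}\Big\}.
\end{align*}
The expression in braces equals $-h(M+r^2+L/n)$. Setting $\xi=1-L/Z$, so that $p=n/2-(n-1)\xi$, we get
\begin{align*}
\frac{r^2\tilde V}{h}={}&h\Big[\frac{n(n+2)}4-2n(n-1)\xi+2(n-1)^2\xi^2\Big]\\
&-x\big[n-2(n-1)\xi\big]+L+\frac{n(3-n)}2M-2r^2 .
\end{align*}
Multiplying by $16Z^2$ and collecting powers of $r^2$, $M$ and $L$ reproduces $W$. Thus
$\tilde V=V_S$, and (\ref{master}) becomes
\begin{equation}\label{Sdef}
\int\Big[\Big(\frac{d\Phi}{dr_*}\Big)^2+V_S\Phi^2\Big]dr_*
=\int\Big[\Big(\frac{d\Phi}{dr_*}+\mathcal S\Phi\Big)^2+\frac{hUZ^2}{r^2J^2}\Phi^2\Big]dr_* ,
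\end{equation}
with the explicit $S$-deformation
\begin{equation}
\mathcal S=\frac hr\Big[\frac n2+\frac{rZ'}{Z}+\frac{c(\lambda-nh)}{J}\Big].
\end{equation}

By (\ref{pos}), $\mathcal S$ is regular and the right side of (\ref{Sdef}) is positive. The potential
$V_S$ is bounded on the $r_*$ line, so the master operator is essentially self-adjoint on compactly
supported functions, and its spectrum lies in $[0,\infty)$. The vector and tensor sectors are known to be
stable in all dimensions \cite{IK}. Hence \emph{no non-extremal SdS black hole, in any dimension $D\ge4$,
has an exponentially growing gravitational mode with $l\ge2$.}

\section{Discussion}

\begin{table}[ht]
\centering\small
\caption{Phases in the cavity ensemble for $D=n+2\ge4$ and $\ell=1$. HPT stands for a Hawking-Page
transition between stable phases.}
\medskip
\begin{tabular}{|l|c|l|l|c|}
\hline
system & $C$ & inhomogeneous negative mode & stable & HPT\\ \hline
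HTdS, FTdS & $-$ & if $R<R_P$ or $\lambda_1<\lambda_C$ & never & no\\
STdS & $-$ & always & never & no\\
CSdS & $-$ & iff $P<0$ & never & no\\
ESdS, $R\ge r_0$ & $\pm$ & always & never & no\\
ESdS, $R<r_0$ & $\pm$ & iff $h'(R)<0$ & iff $C>0$ & yes\\
thermal dS & & iff $R^2>1-1/n$ & iff $R^2\le1-1/n$ & iff $R<r_0$\\ \hline
\end{tabular}
\end{table}

Table 1 collects the results. The symmetric free energy misses three instabilities. A wall with negative
surface pressure is unstable at short wavelengths. A topological cosmological horizon is unstable in every
harmonic below $\lambda_C$. A black hole lowers its free energy by moving off centre when the lapse decreases
outward at the wall. The first two act against the hyperbolic transition of \cite{Myung}, even when its own
energy variable is used through (\ref{calE}). The third ends the SdS transition at the Nariai radius,
although the spherical analysis finds black holes of positive heat capacity beyond it.

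Our thermodynamic statements concern the second variation on time-symmetric data. They do not identify the
global minimum of the free energy. Configurations on the cosmological side can have lower free energy than
both stable phases \cite{BJ}, so those phases may be metastable. For FTdS and HTdS with $R\ge R_P$ and
$\lambda_1\ge\lambda_C$ we have not determined the sign of the inhomogeneous modes. This does not affect the
cavity ensemble, where $C<0$, but it leaves that range open for the energy (\ref{calE}). Finally, conformal
boundary conditions define a different ensemble, in which the cosmological horizon can have positive heat
capacity \cite{AGM}, and our analysis does not cover it.

\end{document}
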